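# Three particles suffice: a short proof that the supersymmetric spin Ruijsenaars–Macdonald operators commute

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matushko and Zotov constructed commuting matrix-valued difference operators from two trigonometric $\mathrm{GL}(N|M)$ $R$-matrices. Their proof rests on a family of many-particle $R$-matrix identities, proved by an inductive residue computation. We show that the Jacobi identity reduces the whole theorem to a single commutator for three particles. That commutator vanishes by the associative Yang–Baxter equation, which we also prove in a few lines. The proof is self-contained and uses no residues, Liouville theorem or Hecke algebras.

## 1. Introduction

### 1.1. The theorem

Let $V=\mathbb C^{N|M}$ and $n=N+M$. Let $e_1,\dots,e_n$ be the standard basis, with parities $|a|$. The graded flip is
$$P(e_a\otimes e_b)=(-1)^{|a||b|}e_b\otimes e_a,\qquad\text{that is,}\qquad P=\sum_{a,b}(-1)^{|b|}e_{ab}\otimes e_{ba}.$$
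Graded flips generate an action $w\mapsto P_w$ of $S_L$ on $V^{\otimes L}$. All our operators are even. Hence $P_wX_{ij}P_w^{-1}=X_{w(i)w(j)}$, and operators on disjoint sets of sites commute.

Fix a real number $\theta$. Define diagonal operators $G(x)$ and $H(x)$ on $V\otimes V$ by their eigenvalues on $e_a\otimes e_b$:
$$G(x):\ \ \pi e^{2\pi\mathrm i\theta(a-b)x}\bigl(\cot\pi x-\mathrm i\operatorname{sgn}(a-b)\bigr),\qquad
H(x):\ \begin{cases}\pi\cot\pi x,&a=b,\\ \pi/\sin\pi x,&a\ne b.\end{cases}$$
Here $\operatorname{sgn}0=0$. Put
$$R^\hbar(z)=G(\hbar)+G(z)P,\qquad\qquad \mathcal R^\hbar(z)=H(\hbar)+G(z)\big|_{\theta=0}\,P. \tag{1}$$
For $\theta=1/n$, the matrix $R$ is the graded $\mathbb Z_n$-invariant $R$-matrix of [MZ]. The matrix $\mathcal R$ is the $R$-matrix of $\hat{\mathcal U}_q(\mathrm{gl}(N|M))$. To match the formulas of [MZ, §2], use
$$\cot\pi x\mp\mathrm i=\frac{e^{\mp\pi\mathrm ix}}{\sin\pi x},\qquad (e_{aa}\otimes e_{bb})P=(-1)^{|b|}e_{ab}\otimes e_{ba}.$$

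Let $\phi(z)=\pi\cot\pi\hbar+\pi\cot\pi z$. Let $\bar R(z)$ be either matrix in (1) divided by $\phi(z)$, and write $\bar R_{ij}=\bar R_{ij}(z_i-z_j)$. Let $p_i$ be the shift $z_i\mapsto z_i-\eta$. For $I\subset[L]=\{1,\dots,L\}$ set
$$p_I=\prod_{i\in I}p_i,\qquad A_I=\prod_{i\in I,\ j\notin I}\phi(z_j-z_i),\qquad W_I=\overrightarrow{\prod_{i\in I}}\ \ \overleftarrow{\prod_{j<i,\ j\notin I}}\bar R_{ji}.$$
In $W_I$, read from left to right, $i$ increases, and for each $i$ the index $j$ decreases. The spin Ruijsenaars–Macdonald operators of [MZ, §4] are
$$D_k=\sum_{|I|=k}B_I,\qquad B_I=A_I\,W_I\,p_I\,W_I^{-1}. \tag{2}$$
In [MZ], $W_I^{-1}$ is written out using $\bar R_{ji}^{-1}=\bar R_{ij}$. We treat difference operators as formal finite sums $\sum_\lambda C_\lambda(z)p^\lambda$ with meromorphic matrix coefficients.

**Theorem 1** (Matushko–Zotov). *For both $R$-matrices of [MZ], all $N,M,L$, all $\hbar\in\mathbb C\setminus\mathbb Z$ and all $\eta\in\mathbb C$, the operators $D_1,\dots,D_L$ commute.*

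We also reprove Theorems 1 and 2 of [MZ], which we state together. Write $R^x_{ij}=R^x_{ij}(z_i-z_j)$ and
$$\mathcal A(R)=R^x_{12}R^y_{23}-R^y_{13}R^{x-y}_{12}-R^{y-x}_{23}R^x_{13}.$$

**Theorem 2** (Matushko–Zotov, for $\theta=1/n$). *For every $\theta$, the matrix $R$ satisfies the associative Yang–Baxter equation $\mathcal A(R)=0$. Moreover,*
$$\mathcal A(\mathcal R)=\frac{\pi^2}{2\cos\frac{\pi x}2\cos\frac{\pi y}2\cos\frac{\pi(x-y)}2}\sum_{a,b,c\ \mathrm{distinct}}e_{aa}\otimes e_{bb}\otimes e_{cc}.$$

We have corrected some misprints in [MZ]. Its $\coth\pi\hbar$ should be $\cot\pi\hbar$, the product $A_I$ runs over $j\notin I$, and the constant in Theorem 2 has $\pi^2$ in place of $\pi$. We use its definition $\bar R=R/\phi$; its Appendix B prints the odd diagonal entries with the opposite sign.

### 1.2. Previous proofs

The proof of Theorem 1 sketched in [MZ] follows Ruijsenaars' scalar argument [R]. It has three stages.

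1. Commutativity is shown to be equivalent to a family of $R$-matrix identities, one for each pair $(k,L)$. Each identity has $2\binom Lk$ terms, and each term is an ordered product of $2k(L-k)$ matrices [MZ1, Theorem 1].
2. The residues of these expressions are computed and reduced to smaller identities [MZ1, Proposition 4.1]. This is the main technical work.
3. Quasi-periodicity and a Liouville argument show that the expressions do not depend on $\eta$ [MZ2, Appendix C]. They are then evaluated at $\eta=0$.

This is the only proof of the full theorem that I know of. Later work on these operators refers to [MZ1] for commutativity [KL], and a recent account of the scalar identities also uses residues [GR, §3]. For $\hat{\mathcal U}_q(\mathrm{gl}_2)$ there is an earlier proof using the affine Hecke algebra [U, LPS].

Theorem 2 is proved in [MZ] by expanding into 27 sums of graded matrix units and using four families of scalar identities. For a related $R$-matrix, Matushko [M] separates the $\hbar$-dependent and $z$-dependent parts, which leaves five matrix identities to check. We use the same separation.

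### 1.3. What is new

The new ingredient is the following criterion, which I have not found in the literature.

**Theorem 3** (three-particle criterion). *Let $\phi\not\equiv0$ be any meromorphic function. Let $\bar R(z)$ be any meromorphic function with values in the even part of $\operatorname{End}(V\otimes V)$ such that*
$$\bar R_{12}\bar R_{21}=1,\qquad \bar R_{12}\bar R_{13}\bar R_{23}=\bar R_{23}\bar R_{13}\bar R_{12}. \tag{3}$$
*Assume that $\phi(z)$ and $\bar R(z)$ have finite limits as $\operatorname{Im}z\to+\infty$ and as $\operatorname{Im}z\to-\infty$. Fix $\eta\notin\mathbb R$ and define $D_k$ by (2).*

*If $[D_1,D_2]=0$ for $L=3$, then $[D_k,D_l]=0$ for all $L,k,l$.*

The idea is as follows. By induction on $L$, the commutator $[D_k,D_l]$ can be nonzero only if $k+l=L$. For $L\ge4$ there is therefore a third operator $D_m$, with $0<m<L$, that commutes with both $D_k$ and $D_l$. This makes $[D_k,D_l]$ invariant under shifting the first $m$ particles. Shifting them to infinity splits the system into two smaller ones, where the commutator vanishes.

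This argument replaces stages 2 and 3 entirely, and the identities of stage 1 are never written down for $L>3$. Combining the Jacobi identity with asymptotics is a classical device for Calogero–Moser systems; see the survey [OP]. The point here is that the induction supplies the auxiliary operator $D_m$ at no cost.

For Theorem 2, the simplification is that the same diagonal operator $G$ occurs in both terms of $R$. One scalar identity, used twice, then suffices.

## 2. Proof of the three-particle criterion

### Symmetry

We first derive the known permutation symmetry of (2) [U, LPS, MZ1]. Let $\tau_w$ permute the variables and the tensor factors simultaneously, so that conjugation by $\tau_w$ replaces each index $i$ by $w(i)$. Put
$$\sigma_i=\bar R_{i,i+1}\,\tau_{(i,i+1)}.$$
Relations (3) say exactly that $\sigma_i^2=1$ and $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$. Distant $\sigma_i$ commute. So we obtain a representation $w\mapsto\sigma_w$ of $S_L$.

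Write $w$ as the word $w(1)\dots w(L)$. Since
$$\tau_w\sigma_a=\bar R_{w(a),w(a+1)}\,\tau_{w\circ(a,a+1)},$$
right multiplication by $\sigma_a$ exchanges two adjacent letters and records their $R$-matrix. Start from $12\dots L$ and move the elements of $I$, in increasing order, leftwards to positions $1,\dots,k$, where $k=|I|$. The letter $i$ passes exactly the letters $j<i$ with $j\notin I$, in decreasing order. The resulting permutation $w$ therefore satisfies $\sigma_w=W_I\tau_w$ and $w[k]=I$. Hence
$$B_I=\sigma_wB_{[k]}\sigma_w^{-1},\qquad B_{[k]}=A_{[k]}\,p_{[k]}.$$
The operator $B_{[k]}$ commutes with $\sigma_i$ for $i\ne k$, hence with the stabilizer of $[k]$. It follows that
$$\sigma_wB_I\sigma_w^{-1}=B_{w(I)}\qquad\text{for all } w \text{ and } I. \tag{4}$$

### The induction

The operators $D_0=1$ and $D_L=p_{[L]}$ commute with every $B_I$, because all coefficients depend only on the differences $z_i-z_j$. Together with the hypothesis, this settles $L\le3$.

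Let $L\ge4$, assume the theorem for fewer particles, and put $K=[D_k,D_l]$.

**Step 1. Only the monomial $p_{[L]}$ can occur in $K$. In particular, $K=0$ unless $k+l=L$.**

We use Ruijsenaars' factorization [R], removing one particle at a time. For $\lambda\in\{0,1,2\}^L$, the $p^\lambda$-term of $K$ is
$$K_\lambda=\sum_{|I|=k,\ |J|=l,\ p_Ip_J=p^\lambda}[B_I,B_J].$$
Suppose $\lambda\neq(1,\dots,1)$. By (4), to prove $K_\lambda=0$ we may assume that $\lambda_L=0$ or $\lambda_1=2$. Let a prime denote the system with particle $L$, respectively particle $1$, removed. Directly from (2),
$$B_I=\prod_{i\in I}\phi(z_L-z_i)\cdot B'_I\quad(L\notin I),\qquad
B_I=\prod_{i\notin I}\phi(z_i-z_1)\cdot p_1B'_{I\setminus\{1\}}\quad(1\in I).$$
So every product $B_IB_J$ or $B_JB_I$ in $K_\lambda$ equals $f_\lambda$ times the corresponding primed product. In the two cases,
$$f_\lambda=\prod_{\lambda_i\ge1}\phi(z_L-z_i)\prod_{\lambda_i=2}\phi(z_L-z_i+\eta)
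\qquad\text{and}\qquad
f_\lambda=\prod_{\lambda_i\le1}\phi(z_i-z_1)\prod_{\lambda_i=0}\phi(z_i-z_1+\eta)\cdot p_1^2.$$
This factor depends only on $\lambda$. Thus $K_\lambda$ is $f_\lambda$ times the corresponding term of $[D'_k,D'_l]$, respectively of $[D'_{k-1},D'_{l-1}]$. That term is zero by induction.

**Step 2. If $k+l=L$, then $K$ commutes with $p_{[m]}$ for some $0<m<L$.**

Since $L\ge4$, we can choose $m\in\{1,\dots,L-1\}\setminus\{k,l\}$. Then $m+k\ne L$ and $m+l\ne L$. By Step 1, $D_m$ commutes with $D_k$ and $D_l$. The Jacobi identity gives
$$0=[D_m,K]=\sum_{|I|=m}[B_I,K].$$
By Step 1, $K=C(z)p_{[L]}$ for a matrix function $C$. The summands therefore carry distinct monomials $p_Ip_{[L]}$, and each of them vanishes.

In particular, $K$ commutes with $B_{[m]}=A_{[m]}p_{[m]}$. It also commutes with $A_{[m]}$, which is a nonzero scalar function of the differences $z_i-z_j$. Hence $K$ commutes with $p_{[m]}$.

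**Step 3. $K=0$.**

For a difference operator $X$, put
$$X^\infty=\lim_{\nu\to\infty}p_{[m]}^{\nu}\,X\,p_{[m]}^{-\nu},$$
provided the limit exists coefficientwise for almost every $z$. This operation respects sums and products.

Let one prime and two primes now denote the separate systems on the blocks $\{1,\dots,m\}$ and $\{m+1,\dots,L\}$. Suppose $I$ meets these blocks in sets $I'$ and $I''$ of sizes $r$ and $s$. We claim that
$$B_I^\infty=c_{rs}\,B'_{I'}B''_{I''} \tag{5}$$
for a constant $c_{rs}$.

First let $I'$ and $I''$ be initial segments of their blocks. Then every factor of $W_I$ and of $W_I^{-1}$ joins the two blocks. Since $\eta\notin\mathbb R$, these products tend to mutually inverse constant matrices, so $(W_Ip_IW_I^{-1})^\infty=p_I$. The factors of $A_I$ that join the two blocks tend to constants, and the remaining factors form $A'_{I'}A''_{I''}$. This proves (5) for initial segments.

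For $w\in S_m\times S_{L-m}$, the operator $\sigma_w$ commutes with $p_{[m]}$. Conjugating by these operators and using (4) gives (5) for all $I$.

Summing (5), we obtain
$$D_k^\infty=\sum_{r+s=k}c_{rs}\,D'_rD''_s.$$
Operators from the same block commute by induction. Operators from different blocks commute because they act on disjoint sets of particles. By Step 2,
$$K=K^\infty=[D_k^\infty,D_l^\infty]=0.\qquad\blacksquare$$

## 3. Proof of Theorem 2

Both matrices in (1) have the form $X(\hbar)+G(z)P$, with $X=G$ or $X=H$. In this section $R$ denotes either of them. We have $X_{21}(-x)=-X_{12}(x)$ for both choices of $X$, and so
$$R^{-x}_{ji}=-R^x_{ij}. \tag{6}$$

Put
$$(h_1,h_2,h_3)=(x,\ y-x,\ -y),\qquad (u_1,u_2,u_3)=(z_1-z_2,\ z_2-z_3,\ z_3-z_1).$$
Both triples sum to zero. By (6),
$$\mathcal A(R)=\sum_{\rm cyc}R_{12}^{h_1}R_{23}^{-h_3},$$
where the sum is over simultaneous cyclic shifts of all subscripts. Moving the flips to the right gives
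$$\begin{aligned}R_{12}^{h_1}R_{23}^{-h_3}={}&X_{12}(h_1)X_{23}(-h_3)-G_{31}(-u_2)G_{12}(u_1)\,P_{12}P_{23}\\&+X_{12}(h_1)G_{23}(u_2)P_{23}-X_{31}(h_3)G_{12}(u_1)P_{12}.\end{aligned}$$
The second line telescopes in the cyclic sum, and $P_{12}P_{23}$ is cyclically invariant. Therefore
$$\mathcal A(R)=\Phi_X(h_1,h_2,h_3)-\Phi_G(-u_3,-u_1,-u_2)\,P_{12}P_{23}, \tag{7}$$
where $\Phi_X(h_1,h_2,h_3)=\sum_{\rm cyc}X_{12}(h_1)X_{23}(-h_3)$ is diagonal.

Let $E=\sum_ae_{aa}\otimes e_{aa}\otimes e_{aa}$. We claim that
$$\Phi_G(h_1,h_2,h_3)=-\pi^2E\qquad\text{whenever } h_1+h_2+h_3=0. \tag{8}$$
Evaluate on $e_{a_1}\otimes e_{a_2}\otimes e_{a_3}$. Put $c_j=\cot\pi h_j$ and $\epsilon_j=\operatorname{sgn}(a_j-a_{j+1})$, with indices modulo 3. The three terms share the factor $\pi^2\exp(2\pi\mathrm i\theta\sum_ja_jh_j)$. What remains is
$$\sum_{\rm cyc}(c_1-\mathrm i\epsilon_1)(-c_3-\mathrm i\epsilon_2)=-\sum_{\rm cyc}c_1c_3-\sum_{\rm cyc}\epsilon_1\epsilon_2,$$
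because the mixed terms telescope. The addition formula for the cotangent gives $\sum_{\rm cyc}c_1c_3=1$. The sum $\sum_{\rm cyc}\epsilon_1\epsilon_2$ equals $-1$ unless $a_1=a_2=a_3$. In that case it equals $0$, and the exponential equals $1$. This proves (8).

On $e_a\otimes e_a\otimes e_a$ the two flips act by the same sign, so $EP_{12}P_{23}=E$. Thus (7) becomes
$$\mathcal A(R)=\Phi_X(h_1,h_2,h_3)+\pi^2E.$$
For $X=G$ this is zero by (8), which proves the associative Yang–Baxter equation.

For $X=H$, the eigenvalue of $\Phi_H$ depends only on which of $a_1,a_2,a_3$ coincide. Since $H=G$ when $n=2$ and $\theta=1/2$, the operator $\Phi_H+\pi^2E$ vanishes whenever two of these indices coincide. For distinct indices its eigenvalue is
$$-\pi^2\,\frac{\sum_j\sin\pi h_j}{\prod_j\sin\pi h_j}=\frac{\pi^2}{2\prod_j\cos(\pi h_j/2)},$$
because $\sum_j\sin\pi h_j=-4\prod_j\sin(\pi h_j/2)$. $\blacksquare$

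## 4. Proof of Theorem 1

Assume first that $2\hbar\notin\mathbb Z$ and $\eta\notin\mathbb R$. We check the hypotheses of Theorem 3 for $R=G(\hbar)+G(z)P$ with $\theta\in\{0,1/n\}$. Write $R_{ij}=R^\hbar_{ij}$ and $U_{ij}=R^{2\hbar}_{ij}$.

**Limits.** As $\operatorname{Im}z\to\pm\infty$, we have $\phi(z)\to\pi(\cot\pi\hbar\mp\mathrm i)\neq0$. The eigenvalues of $G(z)$ clearly converge if $\theta=0$ or $a=b$. Otherwise they equal $\pi e^{\pi\mathrm i\gamma z}/\sin\pi z$, where $\gamma=2(a-b)/n-\operatorname{sgn}(a-b)$ lies in $(-1,1)$. These tend to $0$.

**Unitarity.** With $z=z_1-z_2$,
$$R_{12}R_{21}=\bigl(G_{12}(\hbar)+G_{12}(z)P\bigr)\bigl(G_{21}(\hbar)-G_{12}(z)P\bigr)=G_{12}(\hbar)G_{21}(\hbar)-G_{12}(z)G_{21}(z).$$
The eigenvalues of $G_{12}(x)G_{21}(x)$ are $\pi^2(\cot^2\pi x+\operatorname{sgn}^2(a-b))$. Hence $R_{12}R_{21}=\phi(z)\phi(-z)$.

**The quantum Yang–Baxter equation.** Apply Theorem 2 on the sites $(j,i,k)$ with $(x,y)=(-\hbar,\hbar)$, and on the sites $(k,i,j)$ with $(x,y)=(\hbar,-\hbar)$. Using (6), we get
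$$R_{ij}R_{ik}=R_{jk}U_{ij}+U_{ik}R_{kj},\qquad R_{ki}R_{ji}=R_{jk}U_{ki}+U_{ji}R_{kj}. \tag{9}$$
As in [LOZ], the first identity shows that $(R_{12}R_{13})R_{23}$ and $R_{23}(R_{13}R_{12})$ both equal
$$R_{23}U_{12}R_{23}+\phi(z_2-z_3)\phi(z_3-z_2)\,U_{13}.$$
So (3) holds.

**Three particles.** The use of the associative equation at this point follows [MZ1]. Let a superscript minus mean that the argument $z_i-z_j$ is replaced by $z_i-z_j-\eta$. Shift $z_i$ by $-\eta$ in the first identity of (9) and by $+\eta$ in the second. This puts a minus on both factors on the left and on each $U$ on the right.

For $L=3$, omitting braces from subsets,
$$W_1=W_{12}=1,\quad W_2=\bar R_{12},\quad W_{13}=\bar R_{23},\quad W_3=\bar R_{23}\bar R_{13},\quad W_{23}=\bar R_{12}\bar R_{13}.$$
In each product below, the factors $\phi$ turn every $\bar R$ into $R$. We suppress the common right factor $p_1p_2p_3$:
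$$\begin{aligned}
B_1B_{23}&=R^-_{12}R^-_{13}R_{31}R_{21}=(R_{23}U^-_{12}+U^-_{13}R_{32})\,R_{31}R_{21},\\
B_2B_{13}&=R_{12}R^-_{21}R^-_{23}R_{32}=R_{12}\,(R_{13}U^-_{21}+U^-_{23}R_{31})\,R_{32},\\
B_3B_{12}&=R_{23}R_{13}R^-_{31}R^-_{32}=R_{23}R_{13}\,(R_{12}U^-_{31}+U^-_{32}R_{21}),\\[6pt]
B_{23}B_1&=R_{12}R_{13}R^-_{31}R^-_{21}=R_{12}R_{13}\,(R_{23}U^-_{31}+U^-_{21}R_{32}),\\
B_{13}B_2&=R_{23}R^-_{32}R^-_{12}R_{21}=R_{23}\,(R_{13}U^-_{32}+U^-_{12}R_{31})\,R_{21},\\
B_{12}B_3&=R^-_{23}R^-_{13}R_{31}R_{32}=(R_{12}U^-_{23}+U^-_{13}R_{21})\,R_{31}R_{32}.
\end{aligned}$$
Each $U^-_{ij}$ occurs once in the first three lines and once in the last three. The two terms containing it are identical for $U^-_{12},U^-_{21},U^-_{23},U^-_{32}$. For $U^-_{13}$ and $U^-_{31}$ they agree by the quantum Yang–Baxter equation.

So the $p_1p_2p_3$-term of $[D_1,D_2]$ vanishes. The other terms vanish by Step 1 of §2, which for $L=3$ uses only the trivial two-particle case. Theorem 3 now gives commutativity for all $L$, both for $\theta=1/n$ and for $\theta=0$.

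**The matrix $\mathcal R$.** This case is conjugate to the case $\theta=0$ by a diagonal twist, as in [MZ, Theorem 4]. Let $F$ have eigenvalue $e^{\pi\mathrm i\hbar\operatorname{sgn}(a-b)/2}$ on $e_a\otimes e_b$. For $\theta=0$ we have $F^2G(\hbar)=H(\hbar)$ and $PF^{-1}=FP$. Hence
$$\mathcal RP=F\,(RP)\,F^{-1}.$$
Put $\Omega=\prod_{i<j}F_{ij}$. The constant operator $\Omega F_{i,i+1}^{-1}$ is diagonal and commutes with $P_{i,i+1}$, so it commutes with $\sigma_i$. Conjugation by $\Omega$ therefore takes the $\sigma_i$ built from $R$ to the $\sigma_i$ built from $\mathcal R$. In particular, (3) and (4) hold for $\mathcal R$.

Since $\Omega$ commutes with $B_{[k]}$, formula (4) shows that it conjugates each $D_k$ built from $R$ into the $D_k$ built from $\mathcal R$. So the latter operators commute too.

**All parameter values.** Each coefficient of $[D_k,D_l]$ is a polynomial in $\phi$ and the entries of $\bar R$, evaluated at points of $z_i-z_j+\mathbb Z\eta$ with $i\ne j$. Given any $\hbar_0\notin\mathbb Z$ and $\eta_0\in\mathbb C$, it is continuous at $(\hbar_0,\eta_0)$ for generic $z$. This removes the restrictions $2\hbar\notin\mathbb Z$ and $\eta\notin\mathbb R$. $\blacksquare$

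## 5. The spin chains

For completeness we deduce the spin-chain result of [MZ, §5], by the usual freezing argument [P, U, MZ2]. Expanding (2) in $\eta$ gives
$$D_k=a_k-\eta\,(v_k+\tilde H_k)+O(\eta^2).$$
Here, with $\partial_I=\sum_{i\in I}\partial/\partial z_i$,
$$a_k=\sum_{|I|=k}A_I,\qquad v_k=\sum_{|I|=k}A_I\,\partial_I,\qquad \tilde H_k=\sum_{|I|=k}A_I\,W_I\,(\partial_IW_I^{-1}).$$
Let $z^*=(1/L,2/L,\dots,1)$, and assume that all $\bar R_{ij}$ are regular at $z^*$.

**Corollary.** *The Hamiltonians $H_k=\tilde H_k(z^*)$ commute.*

*Proof.* Let $\Delta$ be the Vandermonde determinant in the variables $e^{2\pi\mathrm iz_j}$. Then $\Delta a_k$ is an antisymmetric homogeneous polynomial of the same degree as $\Delta$, so $a_k$ is constant.

The $\eta^2$-term of $[D_k,D_l]=0$ is therefore $[v_k+\tilde H_k,\,v_l+\tilde H_l]=0$. Its part of differential order zero is
$$[\tilde H_k,\tilde H_l]=v_l(\tilde H_k)-v_k(\tilde H_l).$$
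Since $\phi$ has period $1$, the number $A_I(z^*)$ is unchanged by a cyclic rotation of $I$. Hence at $z^*$ each vector field $v_k$ is a multiple of $\partial_{[L]}$. This derivative annihilates every $\tilde H_l$, because $\tilde H_l$ depends only on the differences $z_i-z_j$. So the right-hand side vanishes at $z^*$. $\blacksquare$
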